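# A short proof of the continuum limit for PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan, Calder and Osting proved that the normalized PageRank vector of a random directed geometric graph converges uniformly, at a linear rate, to the solution of a reaction–advection–diffusion equation. We prove their theorem at full strength from the positivity of the PageRank series and an estimate for one scalar average. The same argument removes their smallness assumption on the divergence of the drift. It also gives the first-order limit without doubling of variables.

## 1. The theorem and what is new

### 1.1 Setting

Let $X_n=\{x_1,\dots,x_n\}$ be an i.i.d. sample from a density $\rho\ge\rho_{\min}>0$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Distances between points are taken on the torus. Let $\Phi\ge0$ be Lipschitz and vanish on $[2,\infty)$, with $\int_{\mathbb R^d}\Phi(|z|)\,dz=1$. This includes all kernels allowed in [1]. Put $\sigma=\int\Phi(|z|)z_1^2\,dz$.

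Given a vector field $b$ and parameters $\varepsilon,h>0$, the weight of the edge from $x$ to $y$ and the normalized degree of $x$ are

$$
K(x,y)=h^{-d}\,\Phi\Big(\frac{|y-x-\varepsilon b(x)|}{h}\Big),\qquad D(x)=\frac1n\sum_{j=1}^nK(x,x_j).
$$

When all degrees are positive, the matrix $P_{xy}=K(y,x)/(nD(y))$, indexed by $X_n$, is column stochastic. Fix a teleportation probability $\alpha\in(0,1]$ and a teleportation function $v$. The PageRank vector solves $r_n=(1-\alpha)Pr_n+\alpha v$, and the *normalized PageRank vector* is $u_n=r_n/D$. Write

$$
\gamma=\frac{1-\alpha}{\alpha},\qquad \gamma_\varepsilon=\gamma\varepsilon,\qquad\gamma_h=\gamma h^2 .
$$

Regard $D$ as a diagonal matrix and set $A_n=\alpha^{-1}(I-(1-\alpha)P)D$. The PageRank equation becomes $A_nu_n=v$. Explicitly,

$$
A_nf(x)=\frac1n\sum_{j=1}^n\Big[(1+\gamma)K(x,x_j)f(x)-\gamma K(x_j,x)f(x_j)\Big].\tag{1}
$$

This formula defines $A_n$ even if a degree vanishes. The continuum equation of [1], multiplied by $\rho$, is $Au=v$, where

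$$
Af=\rho f+\gamma_\varepsilon\,\rho^{-1}\operatorname{div}(\rho^2bf)-\tfrac12\sigma\gamma_h\,\rho^{-1}\operatorname{div}(\rho^2\nabla f).\tag{2}
$$

Finally, put

$$
q=\rho^{-2}\operatorname{div}(\rho^2b),\qquad\eta=\|q\|_\infty,\qquad\kappa=1-\eta\gamma_\varepsilon .
$$

By *the data* we mean $d,\Phi,\rho,b,v$ and the Hölder exponent $\nu$ below.

**Theorem 1** (Yuan–Calder–Osting [1, Theorem 2.3]). *Let $\rho,b\in C^{2,\nu}$ and $v\in C^{1,\nu}$, where $0<\nu<1$. Assume $\gamma_\varepsilon\le1$, $0<\gamma_h\le1$ and $\eta<1$, and let $u\in C^3(\mathbb T^d)$ solve $Au=v$. There are $c_1>0$, depending only on the data, and $C_1$, depending only on the data and $\gamma_h$, with the following property. If $\varepsilon+h\le c_1\kappa$ and $0<\lambda\le1$, then with probability at least*

$$
1-4n\exp(-nh^{d+2}\lambda^2)-4n\exp(-c_1^2\,nh^{d+2}\kappa^2)\tag{3}
$$

*the vector $u_n$ is well defined and*

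$$
\max_{X_n}|u-u_n|\le C_1\kappa^{-1}(\lambda+\varepsilon+h).
$$

### 1.2 Previous work

The only earlier proof I know is the one in [1]. After a concentration lemma and a change-of-variables lemma, it has three parts:

- asymptotics for the degree (Lemma 3.3);
- a consistency theorem valid for all test functions simultaneously (Theorem 3.4);
- a high-probability stability estimate built on both (Lemma 4.1).

That proof Taylor-expands the test function inside the random sum. It needs concentration for five kinds of sums: out-degrees, in-degrees, their differences, first moments and second moments. It then expands five kernel integrals separately and reassembles them.

The techniques used below are classical. The series for PageRank is standard [2], and error bounds from inverse positivity go back at least to Collatz [3]. For undirected graphs, Bernstein's inequality with a fixed test function appears in Hein, Audibert and von Luxburg [4]. García Trillos and Murray [5] combine such estimates with barriers. With [1] we share the general plan of bounding a residual and then comparing, and the substitution $y\mapsto y+\varepsilon b(y)$.

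### 1.3 What is new

Section 2 is a complete proof of Theorem 1 that uses no result of [1]. It makes three simplifications.

1. **There are no degree asymptotics and no empirical moments.** The whole equation is the single average (1). We estimate it only for two deterministic functions, $u$ and $1$.
2. **There is one expectation, and it cancels before it is expanded.** We write the incoming and outgoing terms as expectations over the same undrifted point $x+hZ$. The drift then needs only first-order calculus. The Hessian of $\rho$, which [1] computes twice and cancels, never appears.
3. **Stability is a deterministic fact.** The PageRank series shows that $A_n^{-1}\ge0$ on every graph with positive degrees.

Section 3, which is not needed for Theorem 1, gives two by-products. Theorem 4 shows that the linear rate holds without the hypothesis $\eta<1$. Theorem 5 gives the first-order limit with sampling error $\lambda$ in place of $\sqrt\lambda$. The time-dependent problem of [1] is not treated.

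### 1.4 Two textbook tools

Both are also used in [1].

**Bernstein's inequality** [6, Theorem 2.10]. If $W_1,\dots,W_N$ are i.i.d., $|W_j|\le M$ and $\mathbb EW_j^2\le V$, then for $\tau>0$,

$$
\mathbb P\Big(\Big|\sum_j(W_j-\mathbb EW_j)\Big|>\sqrt{2NV\tau}+M\tau\Big)\le2e^{-\tau}.
$$

**Schauder theory** [7, Chapters 5 and 6]. Let $L=-a\Delta+\beta\cdot\nabla+c$ on $\mathbb T^d$, with $a>0$ constant and $\beta,c\in C^{1,\nu}$. If $L:C^{3,\nu}\to C^{1,\nu}$ is injective, then it is bijective. Moreover,

$$
\|f\|_{C^{3,\nu}}\le S\big(\|Lf\|_{C^{1,\nu}}+\|f\|_\infty\big),
$$

where $S$ depends only on $d,\nu,a$ and a bound for the $C^{1,\nu}$ norms of $\beta$ and $c$. We use this only for the existence and regularity of continuum solutions.

## 2. Proof of Theorem 1

Write $|f|_k$ for the largest sup norm of a partial derivative of $f$ of order at most $k$. Put $s=\varepsilon+h$ and $s_0=(4+2\operatorname{Lip}b)^{-1}$. In this section $C$, $C_0$ and the constants in $O(\cdot)$ depend only on $d$, $\Phi$ and the $C^{1,1}$ norms of $\rho$ and $b$.

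**Lemma 2 (comparison).** *Suppose $w\ge0$ and $A_nw\ge a>0$ on $X_n$. Then $u_n$ is well defined, and every $f:X_n\to\mathbb R$ satisfies*

$$
|f-u_n|\le \frac Ra\,w,\qquad\text{where } R=\max_{X_n}|A_nf-v| .
$$

*Proof.* By (1), $0<A_nw\le(1+\gamma)Dw$, so all degrees are positive. Since $P$ is stochastic,

$$
A_n^{-1}=\alpha D^{-1}\sum_{k\ge0}(1-\alpha)^kP^k
$$

exists and has nonnegative entries. Apply it to $\pm(A_nf-v)\le (R/a)A_nw$. ∎

**Lemma 3 (residual).** *Let $\rho,b\in C^{1,1}$, $\gamma_\varepsilon,\gamma_h\le1$, $s\le s_0$ and $0<\lambda\le1$. For each fixed $f\in C^3(\mathbb T^d)$, with probability at least $1-2n\exp(-nh^{d+2}\lambda^2)$,*

$$
\max_{X_n}|A_nf-Af|\le C_0(\lambda+s)|f|_3 .
$$

*Proof.* Since $\varepsilon\operatorname{Lip}b\le\frac12$, the map $F(y)=y+\varepsilon b(y)$ is a $C^1$ diffeomorphism of $\mathbb T^d$, with Jacobian $J=\det(I+\varepsilon\nabla b)\ge2^{-d}$. Fix $x\in\mathbb T^d$. By (1), $A_nf(x)$ is the sample average of

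$$
\xi(y)=(1+\gamma)K(x,y)f(x)-\gamma K(y,x)f(y).
$$

We compute its mean $m(x)=\int\xi\rho\,dy$ and then bound the fluctuation.

*The mean.* Let $Z$ have density $\Phi(|z|)$, so that $|Z|\le2$, $\mathbb EZ=0$ and $\mathbb EZZ^T=\sigma I$. Since $h\le\frac14$, the point $Y=x+hZ$ has density $h^{-d}\Phi(|\cdot-x|/h)$ on the torus. Put $g=\rho f$. Changing variables from $y$ to $F(y)$ in the second term of $\xi$ gives the exact formula

$$
m(x)=\mathbb E\Big[(1+\gamma)f(x)\,\rho\big(Y+\varepsilon b(x)\big)-\gamma\,(g/J)\big(F^{-1}(Y)\big)\Big].\tag{4}
$$

We expand to first order in $\varepsilon$, leaving $Y$ in place. The point $y=F^{-1}(Y)$ satisfies $y=Y-\varepsilon b(y)$, and all points involved lie within $O(s)$ of $x$. Hence

$$
\begin{aligned}
\rho(Y+\varepsilon b(x))&=\rho(Y)+\varepsilon\,(b\cdot\nabla\rho)(x)+O(\varepsilon s),\\
g(y)&=g(Y)-\varepsilon\,(b\cdot\nabla g)(x)+O(\varepsilon s|f|_2),\\
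1/J(y)&=1-\varepsilon\operatorname{div}b(x)+O(\varepsilon s).
\end{aligned}
$$

The product of the last two lines is $g(Y)-\varepsilon\operatorname{div}(gb)(x)+O(\varepsilon s|f|_2)$. Substitute into (4). With functions evaluated at $x$ unless shown otherwise,

$$
m=\rho f+\gamma_\varepsilon\big[f\,b\cdot\nabla\rho+\operatorname{div}(\rho fb)\big]-\gamma\,\mathbb E\big[\rho(Y)\,(f(Y)-f(x))\big]+O\big(s|f|_0+\gamma_\varepsilon s|f|_2\big).
$$

The first bracket equals $\rho^{-1}\operatorname{div}(\rho^2bf)$. By Taylor's formula, the expectation equals, up to $O(h^3|f|_3)$,

$$
\mathbb E\Big[h\rho\,Z\cdot\nabla f+h^2(Z\cdot\nabla\rho)(Z\cdot\nabla f)+\tfrac12h^2\rho\,Z^T\nabla^2f\,Z\Big]
=\tfrac12\sigma h^2\rho^{-1}\operatorname{div}(\rho^2\nabla f).
$$

Comparing with (2),

$$
|m(x)-Af(x)|\le C\big(s|f|_0+\gamma_\varepsilon s|f|_2+\gamma_hh|f|_3\big)\le Cs|f|_3.\tag{5}
$$

*The fluctuation.* Write

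$$
\xi(y)=K(x,y)f(x)+\gamma\big(K(x,y)-K(y,x)\big)f(x)+\gamma K(y,x)\big(f(x)-f(y)\big).
$$

Both $|y-F(x)|$ and $|x-F(y)|$ equal $|x-y|+O(\varepsilon)$. Thus $|K(x,y)-K(y,x)|\le C\varepsilon h^{-d-1}$, and $|x-y|\le Cs$ whenever $K(y,x)\neq0$. Since $\gamma\varepsilon\le1$ and $\gamma h\le1/h$,

$$
|\xi|\le Ch^{-d}\big(1+\gamma\varepsilon/h+\gamma s\big)|f|_1\le M:=Ch^{-d-1}|f|_1 .
$$

Also, $\xi$ vanishes outside $B(F(x),2h)\cup F^{-1}(B(x,2h))$. This set has volume $O(h^d)$ because $J\ge2^{-d}$. Therefore

$$
\int\xi^2\rho\,dy\le V:=Ch^{-d-2}|f|_1^2 .
$$

Let $\tau=nh^{d+2}\lambda^2$. We may assume $\tau\ge\frac12$, since otherwise the claimed probability is negative. Condition on $x_i=x$ and apply Bernstein's inequality to the $n-1$ terms $\xi(x_j)$ with $j\ne i$. The remaining term satisfies $|\xi(x)-m(x)|\le2M\le4M\tau$. So, with probability at least $1-2e^{-\tau}$,

$$
|A_nf(x_i)-m(x_i)|\le\frac{\sqrt{2nV\tau}+5M\tau}{n}\le C(\lambda+h\lambda^2)|f|_1\le C\lambda|f|_1.\tag{6}
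$$

Take a union bound over $i$ and add (5). ∎

**Proof of Theorem 1.** Put $c_1=\min\{s_0,\rho_{\min}/(4C_0)\}$ and $\mu=\min\{\lambda,c_1\kappa\}$. Apply Lemma 3, with $\mu$ in place of $\lambda$, to $f=1$ and to $f=u$. Both conclusions hold with probability at least $1-4n\exp(-nh^{d+2}\mu^2)$, which is at least (3).

We have $A1=\rho(1+\gamma_\varepsilon q)\ge\rho_{\min}\kappa$ and $C_0(\mu+s)\le\frac12\rho_{\min}\kappa$. So on this event

$$
A_n1\ge\tfrac12\rho_{\min}\kappa,\qquad|A_nu-v|\le C_0(\lambda+s)|u|_3\qquad\text{on }X_n .
$$

Lemma 2 with $w=1$ gives

$$
\max_{X_n}|u-u_n|\le\frac{2C_0|u|_3}{\rho_{\min}}\,\kappa^{-1}(\lambda+\varepsilon+h).
$$

It remains to bound $|u|_3$. The operator $L=\rho^{-1}A$ has the form in §1.4 with $a=\frac12\sigma\gamma_h$, and its coefficients are bounded in $C^{1,\nu}$ by the data. Its zeroth-order coefficient is $1+\gamma_\varepsilon q\ge1-\eta>0$. Evaluating $Lf$ at a maximum of $|f|$ gives $\|f\|_\infty\le\|Lf\|_\infty/(1-\eta)$ for all $f\in C^2$. Schauder theory now shows that $u$ exists, is unique, and has $|u|_3$ bounded in terms of the data and $\gamma_h$. ∎

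## 3. Two by-products

### 3.1 The hypothesis $\eta<1$ can be dropped

The hypothesis $\eta<1$ made the constant function a barrier. Lemma 2 accepts any nonnegative barrier, and $A^{-1}1$ is always one. The price is that the smallness threshold now depends on $\gamma_h$.

**Theorem 4.** *Assume the hypotheses of Theorem 1 except $\eta<1$. Then $Au=v$ has a unique solution $u\in C^{3,\nu}$. There are $c',C'>0$, depending only on the data and $\gamma_h$, such that if $\lambda>0$ and $\lambda+\varepsilon+h\le c'$, then*

$$
\max_{X_n}|u-u_n|\le C'(\lambda+\varepsilon+h)
$$

*with probability at least $1-4n\exp(-nh^{d+2}\lambda^2)$.*

*Proof.* Let $f\in C^2$ and $\psi(t)=\tanh(t/\theta)$, where $\theta>0$. Integration by parts gives

$$
\int\rho\,\psi(f)Af=\int\rho^2f\psi(f)-\gamma_\varepsilon\int\rho^2f\psi'(f)\,b\cdot\nabla f+\tfrac12\sigma\gamma_h\int\rho^2\psi'(f)|\nabla f|^2 .
$$

The last term is nonnegative. As $\theta\to0$, the function $t\psi'(t)$ tends to $0$ pointwise and stays bounded by $1$. Dominated convergence gives

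$$
\int\rho^2|f|\le\int\rho\,|Af|.\tag{7}
$$

So $A:C^{3,\nu}\to C^{1,\nu}$ is injective, and hence bijective.

Averaging over a ball of radius $r\le\frac12$ gives $\|f\|_\infty\le C_d(r|f|_1+r^{-d}\|f\|_{L^1})$. Insert this into the Schauder estimate, choose $r$ small enough to absorb the term with $|f|_1$, and use (7). The result is $\|f\|_{C^{3,\nu}}\le S'\|Af\|_{C^{1,\nu}}$, with $S'$ depending only on the data and $\gamma_h$. This bounds $|u|_3$ and $|w|_3$, where $w=A^{-1}1$.

By (7) and (2),

$$
\int\rho^2|w|\le\int\rho\,Aw=\int\rho^2w,
$$

so $w\ge0$. Choose $c'\le s_0$ with $C_0c'|w|_3\le\frac12$, using the bound just obtained. Lemma 3, applied to $w$ and $u$, gives $A_nw\ge\frac12$ and $|A_nu-v|\le C_0(\lambda+s)|u|_3$ with the stated probability. Lemma 2 finishes the proof. ∎

### 3.2 The first-order limit

Let $A^0$ be the operator (2) without its diffusion term. A Lipschitz viscosity solution of $A^0u=v$ satisfies the equation wherever it is differentiable, hence almost everywhere. That is all we need.

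**Theorem 5.** *Let $\rho,b\in C^{1,1}$, $v\in C^{0,1}$, $\gamma_\varepsilon,\gamma_h\le1$ and $\eta<1$. Let $u\in C^{0,1}$ satisfy $A^0u=v$ almost everywhere. If $\varepsilon+h\le c_1\kappa$ and $0<\lambda\le1$, then with probability at least (3),*

$$
\max_{X_n}|u-u_n|\le C\kappa^{-1}\big(\lambda+h+\sqrt{\varepsilon+\gamma_h}\big),
$$

*where $C$ depends only on the data and $\|u\|_{C^{0,1}}$.*

*Proof.* Put $r=h+\sqrt{\varepsilon+\gamma_h}\le2$. Let $f=u*\chi_r$, where $\chi_r$ is a standard mollifier of radius $r$. Then $|f-u|\le Cr$ and $|f|_k\le Cr^{1-k}$ for $k=1,2,3$. The operator $A^0=\beta\cdot\nabla+c$ has Lipschitz coefficients, so

$$
A^0f(x)=\int\chi_r(x-y)\big[\beta(x)\cdot\nabla u(y)+c(x)u(y)\big]\,dy=(\chi_r*v)(x)+O(r)=v(x)+O(r).
$$

Also $|Af-A^0f|\le C\gamma_h|f|_2\le Cr$. Next,

$$
s\le r,\qquad\gamma_\varepsilon s\le2\gamma(\varepsilon^2+h^2)\le2r^2,\qquad\gamma_hh\le r^3 .
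$$

The first bound in (5) is therefore $O(r)$.

Now use (5) and (6) for $f$, and Lemma 3 for the function $1$, with $\mu$ as in the proof of Theorem 1. With probability at least (3), we get $|A_nf-v|\le C(\lambda+r)$ and $A_n1\ge\frac12\rho_{\min}\kappa$ on $X_n$. Apply Lemma 2 with $w=1$ and add $|f-u|\le Cr$. ∎

If $\alpha\le\frac12$, then $h\le\sqrt{\gamma_h}$, and the rate is $\lambda+\sqrt{\varepsilon+\gamma_h}$. The rate in [1, Theorem 2.5], obtained by doubling variables, is $\sqrt{\lambda+\varepsilon+\gamma_h}$. That theorem also assumes $\operatorname{Lip}b\le\kappa/2$ in order to bound the Lipschitz norm of $u$, which Theorem 5 takes as given.
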